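\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pout}{P_{\mathsf{out}}}
\newcommand{\SIR}{\mathsf{SIR}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{A Short Proof of the Capacity Scaling Laws for Spatial Interference Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver with $N$ antennas in a Poisson ad hoc network can null its $L$ strongest interferers. Huang, Andrews, Guo, Heath and Berry bounded the resulting transmission capacity for vanishing outage probability $\epsilon$ and for growing $L$. This paper gives short proofs of both scaling laws and replaces the bounds by exact limits. The interferers are ranked once, after which the first law follows from a union bound and the second from the law of large numbers. For path-loss exponent $\alpha$, the capacity is asymptotic to an explicit multiple of $\epsilon^{\frac1{L+1}}$ whenever $L+1<\frac\alpha2(N-L)$, without the earlier restriction $L+1\le\alpha$. This condition is necessary, and the correct law is found when it fails. For fixed $\epsilon$ and $N-L$, the capacity is asymptotic to an explicit multiple of $L^{1-\frac2\alpha}$.
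\end{abstract}

\section{Introduction}
The number of links that a mobile ad hoc network can sustain is limited by interference, much of which comes from a few strong transmitters. An antenna array allows a receiver to remove these by zero forcing. The benefit is measured by the \emph{transmission capacity} (TC) \cite{WYAV}, the rate delivered per unit area at outage probability $\epsilon$.

Huang \emph{et al.} \cite{HAGHB} established two scaling laws for receivers that cancel $L$ interferers. The TC is of order $L^{1-2/\alpha}$ as $L\to\infty$ \cite[Theorem~1]{HAGHB}, and of order $\epsilon^{1/(L+1)}$ as $\epsilon\to0$ \cite[Theorem~2]{HAGHB}. The second law was proved for $L+1\le\alpha$. For larger $L$, they bounded the exponent on both sides and gave simulations suggesting that it remains $1/(L+1)$. This paper proves both theorems from the model by a shorter route, which also determines the exponent for every $L$.

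\subsection{Prior Work and Motivation}
The small-outage proof in \cite{HAGHB} rests on six lemmas. It conditions on the strongest uncanceled interferer, shows that the weaker ones remain Poisson, and computes their conditional mean and variance. Chebyshev's inequality then gives an outage bound that is expanded in four pieces. The use of a second moment causes the restriction $L+1\le\alpha$. The large-$L$ proof combines two applications of Markov's inequality with estimates for ratios of gamma functions. Jindal, Andrews and Weber \cite{JAW} and Vaze and Heath \cite{VH} give related moment bounds for receivers that cancel the nearest interferers. These capture growth in the number of antennas, but their constants do not match, and they do not yield the exponent $1/(L+1)$.

The closest small-outage result is due to Mordachev and Loyka \cite{ML}. They use regular variation to show that the nearest interferer governs rare outages, and obtain a density of order $\epsilon^{1/k}$ when $k-1$ interferers are canceled. Their model has a fixed interference threshold and counts only interferers in a bounded zone. Here the interferers are infinitely many and the desired signal fades, which can change the exponent. Dominance of the largest remaining term is also familiar for trimmed sums; see Berkes, Gy\"orfi and Kevei \cite{BGK}, who condition on that term.

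The tools used below are classical. Mapping faded powers to a Poisson process on the line is the path-loss process of Haenggi \cite{H}, applied to successive cancellation in \cite{ZH}. The resulting sum is a LePage series \cite{LWZ} without its first terms. The union bound over ranks is the device behind the Marcus--Pisier weak-$\ell_p$ inequality \cite{MP}, \cite[Ch.~5]{LT}. Averaging a power-law tail over an independent factor is Breiman's argument \cite{B}. Our contribution is to combine them for this problem, and every estimate needed is proved here.

\subsection{Contributions and Organization}
The results are as follows.
\begin{enumerate}
\item One union bound shows that all interferers after the strongest uncanceled one are negligible in the tail of the interference. It requires neither their conditional law nor their moments, and it works for all $L$ and $\alpha$. The small-outage law follows by dominated convergence, with its exact constant.
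\item The exponent $1/(L+1)$ is valid exactly when $L+1<\frac\alpha2(N-L)$. This is the condition for the constants in \cite{HAGHB} to be finite. The remaining cases are also solved.
\item The law of large numbers gives the exact limit of the TC divided by $L^{1-2/\alpha}$.
\end{enumerate}
The bounds of \cite[Theorems~1 and~2]{HAGHB} follow as a corollary. One of them has to be read as a statement about a limit, and we show that it is false otherwise.

Section~\ref{S:model} sets up the model. Section~\ref{S:perfect} contains the main results, which assume perfect channel state information (CSI). Section~\ref{S:imperfect} gives a consequence for imperfect CSI, and Section~\ref{S:disc} discusses examples. The proofs are in the Appendix.

\section{Mathematical Models and Metrics}\label{S:model}

\subsection{Network and Channel Model}
We use the model of \cite{HAGHB}. A typical receiver lies at the origin, at unit distance from its transmitter. The interferers form a Poisson process $\Phi$ of density $\lambda$ in the plane. All nodes transmit at unit power, and there is no noise. After transmit beamforming, the desired channel is $\bh_0$ and the channel from $T\in\Phi$ is $\bh_T=|T|^{-\alpha/2}\bg_T$, where $\alpha>2$. The vectors $\bh_0$ and $\bg_T$ are i.i.d.\ $\mathcal{CN}(\mathbf 0,\mathbf I_N)$ and independent of $\Phi$.

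\subsection{Zero-Forcing Beamforming and Transmission Capacity}
Fix $0\le L\le N-1$, and let $\mathcal T$ contain the $L$ interferers with the largest powers $J_T=\|\bh_T\|^2$. The receive beamformer $\bv_0$ is the normalized projection of $\bh_0$ onto the orthogonal complement of $\{\bh_T:T\in\mathcal T\}$. The signal-to-interference ratio is
\[
\SIR=\frac{W}{\sum_{T\in\Phi\setminus\mathcal T}|\bv_0^\dagger\bh_T|^2},\qquad W=|\bv_0^\dagger\bh_0|^2 .
\]
For a threshold $\theta>0$, put $\Pout=\Pr(\SIR<\theta)$ and $R=\log_2(1+\theta)$. For $0<\epsilon<1$, the TC is
\[
C=(1-\epsilon)R\lambda,\qquad\text{where $\lambda$ solves }\Pout=\epsilon .
\]

\subsection{The Effective SIR Model}
Throughout, $f\sim g$ means $f/g\to1$, and
\[
\beta=\frac\alpha2,\qquad n=L+1,\qquad m=N-L,\qquad p=\frac n\beta,\qquad
\nu=\frac{\pi\Gamma(N+1/\beta)}{\Gamma(N)},\qquad a=\nu\theta^{1/\beta}.
\]
The gamma$(k)$ law has density $u^{k-1}e^{-u}/(k-1)!$ for $u>0$. Let $\tau_1<\tau_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, so that $\tau_k$ is gamma$(k)$. Let $\delta$ be the squared modulus of one coordinate of a uniform unit vector in $\mathbb C^N$. Its law is beta$(1,N-1)$, with $\delta=1$ if $N=1$.

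\begin{lemma}\label{L:rep}
With $s=a\lambda$, the outage probability is
\begin{equation}\label{E:rep}
\Pout=\Pr(s^\beta S>W),\qquad S=\sum_{k\ge n}\delta_k\tau_k^{-\beta}.
\end{equation}
Here $W$ is gamma$(m)$, each $\delta_k$ is distributed as $\delta$, and $W,(\tau_k)_{k\ge1},\delta_n,\delta_{n+1},\dots$ are independent.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:rep}.\end{IEEEproof}

Since $\tau_k/k\to1$ and $\beta>1$, we have $0<S<\infty$ almost surely. Thus $\Pout$ increases continuously and strictly from $0$ to $1$ with $\lambda$. In particular, $C$ is well defined, and $\lambda\to0$ as $\epsilon\to0$. The standard gamma and beta moments are, for $q>0$,
\begin{equation}\label{E:mom}
\E[\delta^q]=\frac{\Gamma(1+q)\Gamma(N)}{\Gamma(N+q)},\qquad
\E[W^{-q}]=\begin{cases}\Gamma(m-q)/\Gamma(m),&q<m,\\ \infty,&q\ge m.\end{cases}
\end{equation}

\section{Transmission Capacity with Perfect CSI}\label{S:perfect}

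\subsection{Tail of the Interference}
The law of $S$ does not involve $\lambda$, so a sparse network is described by the tail of this one random variable. Its first term is large when $n$ Poisson points fall close to zero. For the rest of the sum to be large, some $\tau_k$ with $k>n$ must be much smaller than $k$, which requires at least one more point. The next lemma makes this precise.

\begin{lemma}\label{L:tail}
The function $h(x)=x^p\Pr(S>x)$ is bounded on $(0,\infty)$, and
\[
\lim_{x\to\infty}h(x)=c:=\frac{\E[\delta^p]}{n!}.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:tail}.\end{IEEEproof}

\subsection{Asymptotic Outage Probability}
Averaging over the signal power gives the outage probability. Define, as in \cite{HAGHB},
\[
\kappa_1=\frac{\E[\delta^p]\,\E[W^{-p}]\,a^n}{n!}.
\]
By \eqref{E:mom}, this constant is finite exactly when $p<m$.

\begin{lemma}\label{L:out}
As $\lambda\to0$,
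\[
\Pout\sim\begin{cases}
\kappa_1\lambda^n,&p<m,\\[2pt]
\dfrac{\beta c}{(m-1)!}\,s^n\ln\dfrac1s,&p=m,\\[8pt]
\dfrac{\E[S^m]}{m!}\,s^{\beta m},&p>m,
\end{cases}
\]
where $\E[S^m]<\infty$ in the last case.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:out}.\end{IEEEproof}

The cases reflect two causes of outage. Having $L+1$ strong interferers has probability of order $\lambda^{L+1}$. Having the signal fade to the typical interference level has probability of order $\lambda^{\beta m}$. The likelier event sets the exponent.

\subsection{Asymptotic Transmission Capacity}
We first let the number of canceled interferers grow. Let $w_\epsilon$ be the $\epsilon$-quantile of $W$, defined by $\Pr(W\le w_\epsilon)=\epsilon$.

\begin{theorem}\label{T:L}
For fixed $\epsilon$ and fixed $N-L\ge1$,
\begin{equation}\label{E:L}
\lim_{L\to\infty}\frac{C}{(1-\epsilon)R\,L^{1-\frac2\alpha}}=\frac1\pi\left[\frac{(\alpha-2)w_\epsilon}{2\theta}\right]^{\frac2\alpha}.
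\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{A:L}.\end{IEEEproof}

For large $L$, the remaining interference is nearly deterministic, and only the fading of the signal matters. This explains the quantile in \eqref{E:L}.

Next, fix $N$ and $L$, set $\Pout=\epsilon$ in Lemma~\ref{L:out}, and solve for $\lambda$. When $p=m$, use $\ln\frac1\epsilon\sim n\ln\frac1s$ and $n=\beta m$. Since $C\sim R\lambda$, this proves the small-outage law.

\begin{theorem}\label{T:eps}
As $\epsilon\to0$, the TC behaves as follows.
\begin{enumerate}
\item If $L+1<\frac\alpha2(N-L)$, then
\[
C\sim R\left(\frac{\epsilon}{\kappa_1}\right)^{\frac1{L+1}}.
\]
\item If $L+1=\frac\alpha2(N-L)$, then
\[
C\sim\frac Ra\left(\frac{m!\,\epsilon}{c\ln(1/\epsilon)}\right)^{\frac1{L+1}}.
\]
\item If $L+1>\frac\alpha2(N-L)$, then
\[
C\sim\frac Ra\left(\frac{m!\,\epsilon}{\E[S^m]}\right)^{\frac2{\alpha(N-L)}}.
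\]
\end{enumerate}
\end{theorem}

To recover the bounds of \cite{HAGHB}, recall their other two constants,
\[
\kappa_2=\frac{2^{p+1}\E[W^{-p}]\,a^n}{n!},\qquad
\kappa_3=\frac{8\theta^2\nu^\alpha\Gamma(L-\alpha+2)\E[W^{-2}]}{N(N+1)(\alpha-1)\Gamma(L+1)},
\]
the second of which is used only for $L+1>\alpha$. We adopt the convention $1/\infty=0$.

\begin{corollary}\label{C:old}
The following bounds hold.
\begin{enumerate}
\item For fixed $\epsilon$ and $N-L$, and all sufficiently large $L$,
\[
\frac1\pi\left[\frac{\epsilon(\alpha-2)}{2\theta\E[W^{-1}]}\right]^{\frac2\alpha}
\le\frac{C}{(1-\epsilon)R\,L^{1-\frac2\alpha}}\le
\frac2\pi\left[\frac{\E[W]}{\theta(1-\epsilon)}\right]^{\frac2\alpha}.
\]
\item For every $L$, the ratio $C/(R\epsilon^{1/n})$ tends to $\kappa_1^{-1/n}$ as $\epsilon\to0$. It is at least $\kappa_2^{-1/n}$ for all sufficiently small $\epsilon$.
\item If $L+1>\alpha$, then $C/(R\epsilon^{1/\alpha})\ge\kappa_3^{-1/\alpha}$ for all sufficiently small $\epsilon$.
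\end{enumerate}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{A:old}.\end{IEEEproof}

Part 1 is \cite[Theorem~1]{HAGHB}. Parts 2 and 3 contain \cite[Theorem~2]{HAGHB}, with one correction of wording. There, the upper bound $C/(R\epsilon^{1/n})\le\kappa_1^{-1/n}$ is stated for all sufficiently small $\epsilon$, whereas its proof leaves an $O(\lambda^{L+2})$ error and gives the bound in the limit. Only the limiting form is true in general. The literal inequality plainly fails when $\kappa_1=\infty$, and Appendix~\ref{A:ex} shows that it can also fail when $\kappa_1<\infty$.

\section{Transmission Capacity with Imperfect CSI}\label{S:imperfect}
For $L\ge1$ and training sequences of length $M\ge L$, the analysis in \cite{HAGHB} represents estimation errors by multiplying the interference by $1+\zeta/M$, where $\zeta$ is an independent gamma$(L)$ variable. In this section only, we take that representation as the model and do not rederive it. Let $\tilde C$ be the resulting TC for the same $\theta$ and $\epsilon$.

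\begin{theorem}\label{T:csi}
Suppose that $L+1<\frac\alpha2(N-L)$, and let $\epsilon\to0$. If $M$ is fixed, then
\[
\tilde C/C\to\big(\E[(1+\zeta/M)^p]\big)^{-1/n}.
\]
If instead $M\to\infty$ at any rate, then $\tilde C/C\to1$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{A:csi}.\end{IEEEproof}

In this model, a fixed training length already preserves the exponent, and any unbounded growth preserves the constant. The sufficient length in \cite[Theorem~4]{HAGHB} is a positive power of $1/\epsilon$.

\section{Discussion}\label{S:disc}
Consider the default simulation parameters of \cite{HAGHB}: $\alpha=4$, $\theta=3$ and $N-L=2$. At $\epsilon=0.01$, we have $w_\epsilon\approx0.149$, and the limit in \eqref{E:L} is about $0.071$. The earlier bounds are about $0.018$ and $0.52$. As $\epsilon\to0$, the TC is of order $\epsilon^{1/(L+1)}$ for $L\le2$, of order $(\epsilon/\ln\frac1\epsilon)^{1/4}$ for $L=3$, and of order $\epsilon^{1/4}$ for every $L\ge4$.

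Theorem~\ref{T:eps} also shows how to divide a fixed array at very small outage. The best exponent is obtained by maximizing $\min\{L+1,\frac\alpha2(N-L)\}$, and the two terms balance at $L=(\alpha N-2)/(\alpha+2)$. Beyond this point, canceling more interferers worsens the exponent, because deep fades of the signal dominate.

\appendix

\subsection{Proof of Lemma~\ref{L:rep}}\label{A:rep}
Write $\bg_T=\sqrt{\rho_T}\,\bu_T$, where $\rho_T$ is gamma$(N)$ and $\bu_T$ is an independent uniform unit vector. Then $J_T=|T|^{-\alpha}\rho_T$ and $\nu=\pi\E[\rho_T^{1/\beta}]$. We use the marking and mapping theorems \cite{K}: an independently marked Poisson process is Poisson, and so is a measurable image of it whose mean measure is locally finite and has no atoms. The mean number of interferers satisfying $\nu\lambda J_T^{-1/\beta}\le t$, that is, $|T|^2\le t\rho_T^{1/\beta}/(\nu\lambda)$, is
\[
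\lambda\pi\,\frac{t\,\E[\rho_T^{1/\beta}]}{\nu\lambda}=t .
\]
Hence the numbers $\nu\lambda J_T^{-1/\beta}$ form a unit-rate Poisson process $(\tau_k)$, and the $k$th largest power is $(\nu\lambda/\tau_k)^\beta$.

The ranking does not involve directions. The ranked directions $\bu_1,\bu_2,\dots$ are therefore i.i.d.\ uniform and independent of $(\tau_k)$ and $\bh_0$. Given $\bu_1,\dots,\bu_L$, the variable $W$ is the squared norm of the projection of $\bh_0$ onto a fixed $m$-dimensional subspace, so it is gamma$(m)$. It is independent of $(\tau_k)$. Given $\bh_0,\bu_1,\dots,\bu_L$ and $(\tau_k)$, both $W$ and $\bv_0$ are fixed, and the variables $\delta_k=|\bv_0^\dagger\bu_k|^2$, $k\ge n$, are i.i.d.\ copies of $\delta$. This proves the independence. The interference equals $(\nu\lambda)^\beta S$, which gives \eqref{E:rep}.

\subsection{Proof of Lemma~\ref{L:tail}}\label{A:tail}
Bounding $e^{-u}$ between $e^{-t}$ and $1$ in the gamma$(k)$ density gives
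\begin{equation}\label{E:gam}
e^{-t}\frac{t^k}{k!}\le\Pr(\tau_k\le t)\le\frac{t^k}{k!}.
\end{equation}
Write $S=X+Y$ with $X=\delta_n\tau_n^{-\beta}$. The event $X>x$ is the event $\tau_n<(\delta_n/x)^{1/\beta}$. Since $\delta_n\le1$, \eqref{E:gam} shows that $x^p\Pr(X>x)$ lies between $c\exp(-x^{-1/\beta})$ and $c$, and so tends to $c$.

Put $b=\sum_{k\ge1}k^{-\beta}$ and $y=(b/x)^{1/\beta}$. If $\tau_k>ky$ for every $k>n$, then $Y\le by^{-\beta}=x$. The union bound, \eqref{E:gam} and $k^k/k!\le e^k$ thus give, as $x\to\infty$,
\[
\Pr(Y>x)\le\sum_{k>n}\frac{(ky)^k}{k!}\le\sum_{k>n}(ey)^k=O(y^{n+1})=o(x^{-p}).
\]
For $0<\eta<1$,
\[
\Pr(X>x)\le\Pr(S>x)\le\Pr(X>(1-\eta)x)+\Pr(Y>\eta x).
\]
Multiplying by $x^p$ and letting $x\to\infty$ and then $\eta\to0$ gives $h(x)\to c$. Since also $h(x)\le x^p$, the function $h$ is bounded.

\subsection{Proof of Lemma~\ref{L:out}}\label{A:out}
Conditioning on $W$ in \eqref{E:rep} gives
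\begin{equation}\label{E:key}
\Pout=s^n\,\E\big[W^{-p}\,h(Ws^{-\beta})\big].
\end{equation}
If $p<m$, then $W^{-p}$ is integrable. By Lemma~\ref{L:tail} and dominated convergence, $\Pout\sim c\,\E[W^{-p}]s^n=\kappa_1\lambda^n$.

If $p=m$, the expectation in \eqref{E:key} is
\[
\frac1{(m-1)!}\int_0^\infty e^{-w}h(ws^{-\beta})\frac{dw}w .
\]
The range $w<s^\beta$ contributes $O(1)$ because $h(x)\le x^m$, and so does the range $w>1$ because $h$ is bounded. Substituting $w=s^{\beta u}$, the integral over the remaining range becomes
\[
\beta\ln\frac1s\int_0^1\exp(-s^{\beta u})\,h\big(s^{-\beta(1-u)}\big)\,du .
\]
The last integral tends to $c$ by bounded convergence.

If $p>m$, then $\E[S^m]<\infty$ by Lemma~\ref{L:tail}. As $W$ has the law of $\tau_m$, conditioning on $S$ and using \eqref{E:gam} gives
\[
\E\big[S^me^{-s^\beta S}\big]\le m!\,s^{-\beta m}\Pout\le\E[S^m].
\]
The left side tends to the right side by monotone convergence.

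\subsection{Proof of Theorem~\ref{T:L}}\label{A:L}
Let $B=\sum_{k>L}\delta_kk^{-\beta}$. We have $\E[\delta]=1/N$, $\E[\delta^2]\le2/N^2$ and $N\sim L$. Comparing sums with integrals gives
\[
\E[L^\beta B]\to\frac1{\beta-1},\qquad\operatorname{var}(L^\beta B)=O(1/L).
\]
The ratio $S/B$ lies between the infimum and the supremum of $(k/\tau_k)^\beta$ over $k>L$. Both tend to $1$ by the strong law of large numbers. Hence $L^\beta S\to1/(\beta-1)$ in probability. The law of $W$ is fixed, so $W/(L^\beta S)$ converges in distribution to $(\beta-1)W$.

By \eqref{E:rep}, the equation $\Pout=\epsilon$ says that $(s/L)^\beta$ is the $\epsilon$-quantile of $W/(L^\beta S)$. The limiting distribution function is continuous and strictly increasing on $(0,\infty)$, so $(s/L)^\beta\to(\beta-1)w_\epsilon$. Substituting $\lambda=s/(\nu\theta^{1/\beta})$ and $\nu\sim\pi L^{1/\beta}$ gives \eqref{E:L}.

\subsection{Proof of Corollary~\ref{C:old}}\label{A:old}
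For part 1, Markov's inequality gives $\epsilon<w_\epsilon\E[W^{-1}]$, strictly because $W$ has a density, and $(1-\epsilon)w_\epsilon\le\E[W]$. Together with $\beta-1<2^\beta$, these place the limit \eqref{E:L} strictly between the two bounds.

For part 2, if $p<m$, use the first case of Theorem~\ref{T:eps} and $\kappa_2=2^{p+1}\kappa_1/\E[\delta^p]>\kappa_1$. If $p\ge m$, then $\kappa_1=\kappa_2=\infty$, and the other two cases give $C=o(\epsilon^{1/n})$.

For part 3, if $m\le2$, then $\kappa_3=\infty$ and the bound is trivial. If $m\ge3$, both $n$ and $\beta m$ exceed $\alpha$, so $C/\epsilon^{1/\alpha}\to\infty$ in every case of Theorem~\ref{T:eps}.

\subsection{The Upper Bound Holds Only in the Limit}\label{A:ex}
This example is not used in any other proof. Take $N=2$, $L=1$ and $\alpha>4$, so that $L+1\le\alpha$, $\kappa_1<\infty$, and $W$ is exponential. Let
\[
g(t)=\Pr(\delta t^{-\beta}>W)=\E\big[1-e^{-\delta t^{-\beta}}\big],
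\]
with $\delta$ independent of $W$. The function $1-e^{-x}$ is subadditive, and the densities of $\tau_2,\tau_3,\dots$ sum to $1-e^{-u}$. Therefore
\[
\epsilon=\Pout\le\sum_{k\ge2}\E[g(\tau_k/s)]=s\int_0^\infty(1-e^{-st})g(t)\,dt .
\]
On the other hand, $\kappa_1\lambda^2=\frac12s^2\E[(\delta/W)^{2/\beta}]=s^2\int_0^\infty tg(t)\,dt$. The function $u-1+e^{-u}$ is nonnegative, and is at least $u^2/3$ on $[0,1]$. Thus, for $s\le1$,
\[
\kappa_1\lambda^2-\epsilon\ge\frac{s^3}3\int_0^1t^2g(t)\,dt .
\]
Since $\epsilon=O(s^2)$, it follows that $(1-\epsilon)^2\kappa_1\lambda^2=\kappa_1\lambda^2-O(s^4)>\epsilon$ for small $s$. Equivalently, $C/(R\epsilon^{1/2})>\kappa_1^{-1/2}$ for all sufficiently small $\epsilon$.

\subsection{Proof of Theorem~\ref{T:csi}}\label{A:csi}
Put $Z=1+\zeta/M$. Replacing $W$ by $W/Z$ in \eqref{E:key} shows that the outage probability is
\[
s^n\,\E\big[Z^pW^{-p}\,h(Ws^{-\beta}/Z)\big].
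\]
It is at least the perfect-CSI outage probability, so $\epsilon\to0$ forces $s\to0$. For all $M$, we have $1\le Z\le1+\zeta$, and the integrand is at most the integrable variable $(1+\zeta)^pW^{-p}\sup h$. By dominated convergence, $\epsilon\sim\kappa_1\E[Z^p]\lambda^n$ for fixed $M$, and $\epsilon\sim\kappa_1\lambda^n$ if $M\to\infty$. Solving for $\lambda$ and comparing with Theorem~\ref{T:eps} gives both limits.

\end{document}
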